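\documentclass{amsart}
\usepackage{amssymb}

\title{A Counterexample to the Aas--Sj\"ostrand Conjecture for the TASEP on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}

\begin{document}

\begin{abstract}
Sample a permutation from the stationary distribution of the multispecies TASEP
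on a ring, and reveal the positions of all but its $r$ largest entries. Aas and
Sj\"ostrand conjectured that the most probable order of the hidden entries is
cyclically ascending. We disprove this for every $r\ge 4$, and show that the
ascending orders can all lose by a factor exponential in $r$. The proof is based
on an explicit limit law for configurations in which the hidden entries form two
blocks separated by a descending run.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The multispecies totally asymmetric simple exclusion process (TASEP) on a ring is
a Markov chain on the permutations of $1,\ldots,n$, written around a circle. An
entry changes places with its left neighbor at rate $1$ if that neighbor is
larger. Ferrari and Martin \cite{FM} described the stationary distribution $\pi$
by means of multiline queues. The same distribution appears in Lam's work
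\cite{Lam} on random alcove paths which never cross a hyperplane twice: in type
$A$, its values are the probabilities that such a path ends up in the various
Weyl chambers. Lam and Williams \cite{LW} conjectured that an inhomogeneous
version of $\pi$ is Schubert positive; see \cite{SP} for recent work on this
question.

Several families of probabilities are known explicitly. Aas \cite{Aas} proved a
product formula for the probability of the identity, conjectured by Lam. Ayyer
and Linusson \cite{AyL} computed correlations between two and three adjacent
sites by counting semistandard tableaux. Aas and Linusson \cite{AaL} obtained
Vandermonde formulas for descending patterns and introduced a continuous limit
of the process, which was studied further in \cite{PS}. Determinantal formulas of
a related kind appear in \cite{AGS}.

Less is known about conditional probabilities. Aas and Sj\"ostrand \cite{AS}
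showed that, if the large entries occupy consecutive sites, then their order is
independent of the order of the small entries. They also observed that the
independence fails when large and small entries are interspersed, and they
proposed a conjecture for this situation. Call an assignment of the entries
$1,\ldots,n-r$ to distinct sites a \emph{placement}, and call a permutation
extending it a \emph{completion}. A completion is \emph{cyclically ascending} if
its $r$ largest entries, read from left to right, form a cyclic shift of
$n-r+1,\ldots,n$. Cyclically descending completions are defined similarly.

\begin{conjecture}\cite[Conjecture 8.1]{AS}\label{conj:AS}
For any placement, the most probable completion is cyclically ascending, and the
least probable one is cyclically descending.
\end{conjecture}

The purpose of this paper is to disprove this conjecture. Its first assertion
fails as soon as four entries are hidden, and it cannot be repaired by allowing
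a constant factor.

\begin{theorem}\label{thm:main}
Let $r\ge 4$. For all sufficiently large $n$, there is a placement of
$1,\ldots,n-r$ with a completion $w$ such that
\[\pi(w)>2^{\lfloor r/32\rfloor}\,\pi(w')\]
for every cyclically ascending completion $w'$.
\end{theorem}

We do not decide the assertion about the least probable completion, nor the case
$r=3$. We also make no claim about placements with few entries, since in our
examples $n$ is large compared to $r$.

The counterexamples come from a competition between two effects. In them, the
hidden entries fill two blocks of consecutive sites. When $n$ is large, each
block is increasing with high probability, so the only question is how the
entries are shared between the blocks. Consecutive values tend to stay together,
as in the convoys of Amir, Angel, and Valk\'o \cite{AAV}. The strength of this
attraction depends on the values, as one can see in the two-point formula of
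\cite{AyL}, and it pulls the contents of one block toward one end of the range of
hidden values. A descending run of revealed entries next to the block pulls them
toward the other end. We compute both effects exactly in the limit, and choose
the parameters so that the optimum lies in the middle of the range. Our
enumeration follows the method of \cite{AyL,AaL}, namely merging species and
reading a multiline queue with a descending pattern as a tableau. What is new is
the two-block construction and its limit law.

\medskip
Here is the result for four hidden entries. We record the order of these entries,
from left to right, as a permutation of $1234$.

\begin{theorem}\label{thm:four}
Consider the placement
\[\ast\;\;\ast\;\;(n-5)\;\;(n-6)\;\;(n-4)\;\;\ast\;\;\ast\;\;u\,,\]
where $u$ is any arrangement of $1,\ldots,n-7$. The conditional distribution of
the order of the hidden entries does not depend on $u$. As $n\to\infty$, it
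converges to the following distribution.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\text{\rm order} & 2314 & 3412 & 1234 & 2413 & 1423 & 1324\\ \hline
\text{\rm probability} & \frac{63}{240} & \frac{60}{240} & \frac{52}{240}
 & \frac{27}{240} & \frac{21}{240} & \frac{17}{240}
\end{array}
\]
In particular, for large $n$ the unique most probable order is $2314$, which is
not cyclically ascending.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:prelim} recalls multiline
queues and two known properties of $\pi$. In Section~\ref{sec:tableaux}, we count
the multiline queues whose last row starts with a descending pattern. In
Section~\ref{sec:windows}, we pass from merged species to prescribed entries, and
put the answer in a positive form. The limit law for two blocks is derived in
Section~\ref{sec:blocks}. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:main}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

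\section{Preliminaries}\label{sec:prelim}

The sites of the ring are $1,\ldots,n$, and site $n$ is followed by site $1$. We
use interval notation for sets of integers; for instance,
$(a,b]=\{a+1,\ldots,b\}$. Falling and rising factorials are denoted by
\[\fall{x}{k}:=x(x-1)\cdots(x-k+1)\,,\qquad \rise{x}{k}:=x(x+1)\cdots(x+k-1)\,.\]
In all asymptotic statements, $n\to\infty$ and the other parameters are fixed.

A \emph{word} assigns to each site a letter, which is an integer or $\infty$. The
TASEP acts on words with given multiplicities of the letters, by exchanging each
cyclically adjacent pair $w_x>w_{x+1}$ at rate $1$. We write $\pi$ for its
stationary distribution, whatever the multiplicities are. It is invariant under
rotation of the ring. Throughout, $W=W_1\ldots W_n$ is a random permutation of
$1,\ldots,n$ with distribution $\pi$.

Let $t=(t_0<t_1<\ldots<t_h)$, with $t_0\ge 0$ and $t_h\le n$, be a sequence of
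\emph{thresholds}. The word $W^t$ is obtained from $W$ by replacing each entry $z$
with the least $i$ such that $z\le t_i$, or with $\infty$ if $z>t_h$. This
replacement is compatible with the dynamics, so $W^t$ is again stationary.

\begin{definition}
A \emph{multiline queue} with thresholds $t$ is a sequence $(Q_0,\ldots,Q_h)$ of
sets of sites with $|Q_i|=t_i$. The elements of $Q_i$ are the \emph{boxes} of row
$i$. They are labelled as follows. All boxes of row $0$ get the label $0$. To
label row $i$, view the boxes of row $i-1$ as particles, and move them one at a
time, in weakly increasing order of their labels. A particle starts at its own
site and moves cyclically to the right, zero or more steps, until it finds a free
box of row $i$. It occupies that box and gives it its label. The boxes left free
at the end get the \emph{new label} $i$. We regard each row as a word, with the
letter $\infty$ at the sites which are not boxes.
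\end{definition}

The labelling does not depend on how ties are broken.

\begin{theorem}\cite{FM}\label{thm:FM}
If $Q_0,\ldots,Q_h$ are independent and uniformly distributed, then row $h$ has
the same distribution as $W^t$.
\end{theorem}

We need two more known facts. The first is the symmetry between particles and
holes; see, e.g., \cite{Aas}.

\begin{lemma}\label{lem:sym}
For a permutation $w$, let $w^*:=(n+1-w_n)\ldots(n+1-w_1)$. Then
$\pi(w^*)=\pi(w)$.
\end{lemma}

The second is the main theorem of \cite{AS}, which we state for permutations.

\begin{theorem}\cite{AS}\label{thm:AS}
Let $v$ and $v'$ be arrangements of $1,\ldots,m$, and let $u$ be an arrangement of
$m+1,\ldots,n$. Then
\[\frac{\pi(uv)}{\pi(uv')}=\frac{\pi(\infty^{n-m}v)}{\pi(\infty^{n-m}v')}\,.\]
\end{theorem}

The map $w\mapsto w^*$ exchanges small and large entries, and it takes a
cyclically ascending subsequence to a cyclically ascending one. Therefore, we may
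hide the $r$ \emph{smallest} entries instead of the $r$ largest. We do so from now
on, and return to the original convention only in the last step of
Section~\ref{sec:four}.

\section{Descending Windows and Tableaux}\label{sec:tableaux}

Fix integers $s\ge 2$ and $q\ge 1$. We call $I:=[1,q+s]$ the \emph{window}, and
let $J:=(q+s,n]$ be the set of the remaining sites. We also set
\begin{equation}\label{kappa}
\kappa:=s+(s+1)+\ldots+(s+q)\,.
\end{equation}
A particle is said to \emph{visit} the sites from its initial to its final one,
both included.

\begin{lemma}\label{lem:cut}
Suppose that site $x$ has the new label in row $i\ge 1$.
\begin{enumerate}
\item No particle of row $i-1$ visits $x$.
\item If the sites $x+1,\ldots,x+l$ have labels less than $i$ in row $i$, then
rows $i-1$ and $i$ agree on these sites.
\end{enumerate}
\end{lemma}

\begin{proof}
The box at $x$ is free at all times, so a particle visiting it would occupy it.
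This proves (1). By (1), the particle which ends at $x+j$ starts in $[x+1,x+j]$.
By induction on $j$, it starts at $x+j$, since the particles starting at the
earlier sites end where they start.
\end{proof}

\begin{lemma}\label{lem:window}
Suppose that $h\ge q$, and that row $h$ starts with the letters
$h,h-1,\ldots,h-q+1$, followed by $s$ letters which are at most $h-q$. Then, for
$0\le i\le q$, row $h-q+i$ has the letter $\infty$ on $[1,q-i]$ and agrees with
row $h$ on $(q-i,q+s]$. Moreover, no particle passes from site $n$ to site $1$
while rows $h-q+1,\ldots,h$ are labelled.
\end{lemma}

\begin{proof}
We use downward induction on $i$; there is nothing to prove about row $h$. Suppose
that row $h-q+i$ has the stated form, where $i\ge 1$. Its first box is at
$x=q-i+1$, and has the new label. A particle of the previous row which starts in
$[1,x]$, or passes from $n$ to $1$, would visit $x$. By Lemma~\ref{lem:cut}~(1),
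there is no such particle. By Lemma~\ref{lem:cut}~(2), the two rows agree on
$(x,q+s]$.
\end{proof}

Now let $t=(t_0,\ldots,t_{q+1})$ be thresholds with $t_0+s\le t_1$. Let $\G(t)$ be
the event that $W^t$ starts with
\begin{equation}\label{pattern}
q+1,\;q,\;\ldots,\;2,\;\underbrace{1,\ldots,1}_{s}\,.
\end{equation}

\begin{proposition}\label{prop:bij}
The last row of $(Q_0,\ldots,Q_{q+1})$ starts with \eqref{pattern} if and only if
the following conditions hold.
\begin{enumerate}
\item We have $Q_0\cap I=\emptyset$, and $Q_i\cap I=[q+2-i,q+s]$ for
$1\le i\le q+1$.
\item We have $|Q_{i-1}\cap[z,n]|\le|Q_i\cap[z,n]|$ for $z\in J$ and
$1\le i\le q+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that the last row starts with \eqref{pattern}. Lemma~\ref{lem:window} gives
(1) for $i\ge 1$, and shows that row $1$ starts with $\infty^q1^s$. By
Lemma~\ref{lem:cut}~(1), no particle of row $0$ starts in $I$ or passes from $n$
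to $1$. Thus (1) holds, and no particle of any row passes from $n$ to $1$. It
follows that the particles starting in $[z,n]$ end in $[z,n]$, which gives (2).

Conversely, assume (1) and (2), and consider the labelling of row $i$. As long as
no particle has passed from $n$ to $1$, the particles of the window stay at their
own sites, by (1). Suppose that some particle passes from $n$ to $1$, and consider
the first one to do so. Let $z\in J$ be minimal such that all boxes of row $i$ in
$[z,n]$ are occupied at that moment. Either $z$ is the first site of $J$, or $z-1$
is a free box. In both cases, our particle and all the occupants of the boxes in
$[z,n]$ started in $[z,n]$. This contradicts (2). Hence the labels in the window
are copied from row $i-1$, and the other boxes of row $i$ in the window get the
label $i$. By induction on $i$, we obtain \eqref{pattern}.
\end{proof}

\begin{corollary}\label{cor:G}
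Let $t=(a,b,c_1,\ldots,c_q)$, where $a+s\le b$, and let
\begin{equation}\label{phi}
\varphi(c):=(c-a-s+1)(c-b)\,\fall{c}{s-1}\,.
\end{equation}
Then
\[\lim_{n\to\infty}n^{\kappa}\,\P(\G(t))=(b-a-s+1)\,\fall{b}{s-1}
\prod_{i=1}^q\varphi(c_i)\prod_{1\le i<j\le q}(c_j-c_i)\,.\]
\end{corollary}

\begin{proof}
Under condition (1) of Proposition~\ref{prop:bij}, the set $Q_i\cap J$ has size
$d_i$, where
\[d_0=t_0\,,\qquad d_i=t_i-s-i+1\quad\text{for }i\ge 1\,.\]
We have $d_0\le d_1\le\ldots\le d_{q+1}$. Reverse the order on $J$. Condition (2)
then says that $Q_{q+1}\cap J,\ldots,Q_0\cap J$ are the columns, from left to
right, of a semistandard tableau. Let $\lambda$ be its shape, and
$d:=d_0+\ldots+d_{q+1}$. The number of such tableaux is a polynomial in $n$ with
leading term $f^\lambda n^d/d!$, where $f^\lambda$ counts standard tableaux. By
the Frobenius formula for the conjugate shape (see \cite[Chapter 7]{St}),
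\[\frac{f^\lambda}{d!}=\frac{\prod_{i<j}(x_j-x_i)}{\prod_i x_i!}\,,\qquad
x_i:=d_i+i\,.\]
Here $x_0=a$, and $x_i=t_i-s+1$ for $i\ge 1$. The total number of multiline queues
is asymptotic to $\prod_i n^{t_i}/t_i!$, and $\sum_i t_i-d=\kappa$. So, by
Theorem~\ref{thm:FM}, the limit equals
\[\prod_{0\le i<j\le q+1}(x_j-x_i)\;\prod_{i=1}^{q+1}\frac{t_i!}{(t_i-s+1)!}\,,\]
which is the stated product.
\end{proof}

\section{Windows with Prescribed Entries}\label{sec:windows}

Fix an integer $R>s$, in addition to $s$ and $q$. Given $a\ge 0$ and $b$ with
$a+s\le b\le R$, let $\E(a,b)$ be the event
\[(W_1,\ldots,W_q)=(R+q,\ldots,R+1)\,,\qquad W_{q+1},\ldots,W_{q+s}\in(a,b]\,.\]
With $\varphi$ as in \eqref{phi} and $K:=0!\,1!\cdots(q-1)!$, we define
\begin{equation}\label{Lambda}
\Lambda(a,b):=K\,(b-a-s+1)\,\fall{b}{s-1}\sum_{i=0}^q(-1)^i\binom{q}{i}
\prod_{\substack{0\le l\le q\\ l\ne i}}\varphi(R+l)\,.
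\end{equation}

\begin{proposition}\label{prop:E}
We have $\lim_{n\to\infty}n^\kappa\,\P(\E(a,b))=\Lambda(a,b)$.
\end{proposition}

\begin{proof}
Write $Y_l:=W_{q+1-l}$ for $1\le l\le q$. For $0\le i\le q$, let
$c_1<\ldots<c_q$ be the elements of $[R,R+q]$ other than $R+i$, and let $c_0:=b$.
Let $\G_i$ be the event that $Y_l\in(c_{l-1},c_l]$ for all $l$, and
$W_{q+1},\ldots,W_{q+s}\in(a,b]$. If $b<c_1$, this is the event
$\G(a,b,c_1,\ldots,c_q)$. The product of the differences $c_j-c_l$, for
$1\le l<j\le q$, equals $K\binom{q}{i}$. So Corollary~\ref{cor:G} shows that
$n^\kappa\,\P(\G_i)$ tends to the $i$th term of \eqref{Lambda}, without its sign.
This remains true if $b=c_1=R$, because then $\G_i$ is empty and $\varphi(R)=0$.

For $1\le i\le q$, let $\F_i$ be the event that $W_{q+1},\ldots,W_{q+s}\in(a,b]$
and
\[Y_1\in(b,R]\,,\qquad Y_l=R+l-1\ \text{ for }2\le l\le i\,,\qquad
Y_l=R+l\ \text{ for }l>i\,.\]
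Also let $\F_0:=\E(a,b)$. For $i<q$, the event $\G_i$ is the disjoint union of
$\F_i$ and $\F_{i+1}$, according as $Y_{i+1}=R+i+1$ or not. Furthermore,
$\G_q=\F_q$. Hence $\P(\F_0)=\sum_i(-1)^i\,\P(\G_i)$.
\end{proof}

If $b=a+s$, the set of entries following the descending run is determined. In
this case we can remove the signs from \eqref{Lambda}.

\begin{proposition}\label{prop:pos}
There are positive numbers $\gamma_0,\ldots,\gamma_q$, depending only on $s$, $q$,
and $R$, such that, for $s\le b\le R$, we have
\[\Lambda(b-s,b)=\fall{b}{s-1}\,F(R-b)\,,\quad\text{where}\quad
F(y):=\rise{(y+1)}{q}\sum_{k=0}^q\gamma_k\,\rise{(y+k+2)}{q-k}\,.\]
In particular, $\Lambda(b-s,b)>0$.
\end{proposition}

\begin{proof}
Let $y:=R-b$. Both sides are polynomials in $y$, so it suffices to prove the
identity for real $y>0$. For $a=b-s$, we have $1/\varphi=fg$, where
\[f(c):=\frac{1}{(c-b)(c-b+1)}\,,\qquad g(c):=\frac{1}{\fall{c}{s-1}}\,.\]
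Let $D$ be the difference operator $(Df)(c):=f(c)-f(c+1)$. The sum in
\eqref{Lambda} equals $D^q(fg)(R)\prod_{l=0}^q\varphi(R+l)$. By the Leibniz rule,
\[D^q(fg)(R)=\sum_{k=0}^q\binom{q}{k}\,(D^kf)(R)\,(D^{q-k}g)(R+k)\,.\]
Induction on $k$ and $j$ gives
\[(D^kf)(R)=\frac{(k+1)!}{\rise{y}{k+2}}\,,\qquad
(D^jg)(c)=\frac{\rise{(s-1)}{j}}{\rise{(c-s+2)}{s-1+j}}\,.\]
The second expression is positive for $c\ge R$, and does not involve $b$. We also
have
\[\prod_{l=0}^q\varphi(R+l)=\rise{(y+1)}{q}\;\rise{y}{q+2}
\prod_{l=0}^q\fall{(R+l)}{s-1}\,.\]
Since $\rise{y}{q+2}/\rise{y}{k+2}=\rise{(y+k+2)}{q-k}$, the formula holds with
\[\gamma_k:=K\binom{q}{k}(k+1)!\,(D^{q-k}g)(R+k)\prod_{l=0}^q\fall{(R+l)}{s-1}\,.
\qedhere\]
\end{proof}

\begin{remark}
The two effects described in the introduction are the two factors in
Proposition~\ref{prop:pos}. The factor $\fall{b}{s-1}$ increases with $b$, while
the factor $F(R-b)$, contributed by the descending run, decreases. For $s=2$ and
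$b=j+1$, the first factor is the limit of $n^2\,\P(W_1=j,\,W_2=j+1)$ given by the
two-point formula in \cite{AyL}.
\end{remark}

\section{A Limit Law for Two Blocks}\label{sec:blocks}

Let $m:=R+q+1$. Let $\beta$ be a sequence of $s$ distinct elements of $[1,R]$, and
let $\alpha$ be an arrangement of the other $R-s$ elements. Consider the word
\[v(\alpha,\beta):=\alpha,\;m,\;m-1,\;\ldots,\;R+1,\;\beta\]
of length $m$. We write it on the ring so that $m$ is at site $n$, and put
$\infty$ at the other $n-m$ sites. Thus $R+q,\ldots,R+1,\beta$ fills the window,
and $\alpha$ fills $[n-R+s,n-1]$. Let $p(\alpha,\beta)$ be the stationary
probability of the resulting word. Let $\E_\beta$ be the event that $W$ starts
with $R+q,\ldots,R+1,\beta$.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}
\item The probability that $\E_\beta$ occurs and some entry less than $m$ lies on
a site in $[n-R+s,n]$ is $O(n^{-\kappa-1})$.
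\item If $\beta$ is not increasing, then $\P(\E_\beta)=O(n^{-\kappa-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniform subset of fixed size contains $l$ given sites with probability
$O(n^{-l})$, and the rows in Theorem~\ref{thm:FM} are independent. So it suffices
to show that each of the two events forces $\kappa+1$ boxes, in one of a bounded
number of ways.

For (1), take the thresholds $(R,R+1,\ldots,R+q)$. By Lemma~\ref{lem:window}, the
row of size $R+i$ must contain the $s+i$ sites in $(q-i,q+s]$, for $0\le i\le q$.
These are $\kappa$ boxes, by \eqref{kappa}. In addition, the last row must contain
one of the $R-s+1$ sites in $[n-R+s,n]$, which lie outside the window.

For (2), choose $j$ with $\beta_j>\beta_{j+1}$, and take the thresholds
$(\beta_{j+1},R,\ldots,R+q)$. Lemma~\ref{lem:window} forces the same $\kappa$ boxes
in rows $1,\ldots,q+1$. It also shows that row $1$ has the label $1$ at site
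$q+j$, and the label $0$ at site $q+j+1$. By Lemma~\ref{lem:cut}~(2), row $0$ has
a box at site $q+j+1$.
\end{proof}

\begin{proposition}\label{prop:collect}
We have
\[\binom{n}{m}\,p(\alpha,\beta)=
\begin{cases}
\P(\E_\beta)+O(n^{-\kappa-1}) & \text{if $\alpha$ is increasing,}\\
O(n^{-\kappa-1}) & \text{otherwise.}
\end{cases}\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:FM} with the thresholds $(0,1,\ldots,m)$. Row $m-1$,
which we denote by $V$, is distributed as $W$ with the entries greater than $m-1$
replaced by $\infty$. Row $m$ can be one of the words under consideration only if
$Q_m=I\cup[n-R+s,n]$. This has probability $1/\binom{n}{m}$ and is independent of
$V$. Let us assume that it happens.

If row $m$ is the word corresponding to $(\alpha,\beta)$, then site $n$ has the
new label. By Lemma~\ref{lem:cut}~(2), the word $V$ starts with
$R+q,\ldots,R+1,\beta$. Therefore
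\begin{equation}\label{upper}
\binom{n}{m}\sum_\alpha p(\alpha,\beta)\le\P(\E_\beta)\,.
\end{equation}

Conversely, suppose that $V$ starts in this way and has no particle in
$[n-R+s,n]$. Its $R-s$ particles outside the window lie to the left of
$[n-R+s,n]$. They move in increasing order of their labels, so they occupy the
sites $n-R+s,\ldots,n-1$ in increasing order. The particles in the window stay
where they are, and site $n$ gets the label $m$. We thus obtain the word
corresponding to $(\alpha_0,\beta)$, where $\alpha_0$ is increasing. By
Lemma~\ref{lem:boxes}~(1),
\[\binom{n}{m}\,p(\alpha_0,\beta)\ge\P(\E_\beta)-O(n^{-\kappa-1})\,.\]
Together with \eqref{upper}, this proves both cases.
\end{proof}

Now let $s<r\le R$, and let $u$ be any arrangement of $m+1,\ldots,n$. We hide the
entries $1,\ldots,r$, and reveal the others as follows:
\begin{equation}\label{placement}
u,\;\underbrace{\ast,\ldots,\ast}_{r-s},\;r+1,\ldots,R,\;\;m,m-1,\ldots,R+1,\;
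\underbrace{\ast,\ldots,\ast}_{s}\,.
\end{equation}
The increasing run $r+1,\ldots,R$ is empty if $r=R$. We refer to the two groups of
stars as the first and the second \emph{block}.

\begin{theorem}\label{thm:limit}
The distribution of the hidden entries of $W$, conditioned on \eqref{placement},
does not depend on $u$. As $n\to\infty$, the following hold.
\begin{enumerate}
\item The conditional probability that both blocks are increasing tends to $1$.
\item For $a\ge 0$ and $a+s\le b\le r$, the conditional probability that all
entries of the second block lie in $(a,b]$ tends to $\Lambda(a,b)/\Lambda(0,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The completions of \eqref{placement} are the permutations $u\,v(\alpha,\beta)$ for
which $\alpha$ ends with $r+1,\ldots,R$. By Theorem~\ref{thm:AS} and invariance
under rotation, their probabilities are proportional to $p(\alpha,\beta)$, hence
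to $n^\kappa\binom{n}{m}\,p(\alpha,\beta)$. We call the latter number the weight of
the completion. The number of completions is $r!$, which does not depend on $n$.

By Proposition~\ref{prop:collect} and Lemma~\ref{lem:boxes}~(2), the weight tends
to $0$ unless both $\alpha$ and $\beta$ are increasing. If the entries of $\beta$
are at most $r$, then the increasing $\alpha$ does end with $r+1,\ldots,R$. The
event $\E(a,b)$ is the disjoint union of the events $\E_\beta$ with all entries of
$\beta$ in $(a,b]$. Hence, by Propositions~\ref{prop:collect} and~\ref{prop:E}, the
total weight of the completions in (2) tends to $\Lambda(a,b)$. In particular, the
total weight of all completions tends to $\Lambda(0,r)$. This number is at least
$\Lambda(0,s)$, which is positive by Proposition~\ref{prop:pos}. Both statements
follow.
\end{proof}

\section{The Most Probable Completion}\label{sec:main}

We now compare the completions of \eqref{placement} in which the second block is
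an interval.

\begin{corollary}\label{cor:crit}
Suppose that, for some $s\le b\le r$ and $C\ge 1$, we have
\[\Lambda(b-s,b)>C\max\{\Lambda(0,s),\,\Lambda(r-s,r)\}\,.\]
Let $w$ be the completion of \eqref{placement} whose blocks are increasing and
whose second block consists of $(b-s,b]$. Then, for all large $n$, we have
$\pi(w)>C\,\pi(w')$ for every cyclically ascending completion $w'$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:limit}, the conditional probability of $w$ tends to
$\Lambda(b-s,b)/\Lambda(0,r)$. In a cyclically ascending completion, the hidden
entry following $r$ is $1$. If these two entries are neighbors inside a block,
then that block is not increasing, and the conditional probability tends to $0$.
Otherwise, both blocks are increasing, and the second one consists of $(0,s]$ or
of $(r-s,r]$. The conditional probability then tends to $\Lambda(0,s)/\Lambda(0,r)$
or to $\Lambda(r-s,r)/\Lambda(0,r)$, respectively.
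\end{proof}

\begin{example}\label{ex:pairs}
Let $s=2$ and $q=1$. Formula \eqref{Lambda} becomes
\begin{equation}\label{pairs}
\Lambda(a,b)=b\,(b-a-1)\bigl(\varphi(R+1)-\varphi(R)\bigr)\,,\qquad
\varphi(c)=c\,(c-a-1)(c-b)\,.
\end{equation}
In particular,
\begin{equation}\label{consecutive}
\Lambda(j-1,j+1)=(j+1)(R-j)(3R+1-j)\,.
\end{equation}
For $R=5$ and $j=1,2,3,4$, the values are $120$, $126$, $104$, and $60$.
\end{example}

\begin{proof}[Proof of Theorem~{\rm\ref{th:dummy}}]
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By Lemma~\ref{lem:sym}, it suffices to verify the hypothesis of
Corollary~\ref{cor:crit} with $C=2^{\lfloor r/32\rfloor}$, for some choice of $s$,
$q$, $R$, and $b$.

\emph{Case 1: $4\le r<32$.} Here $C=1$. We take $s=2$, $q=1$, $R=\max(r,5)$, and
$b=3$. For $r=4$, Example~\ref{ex:pairs} gives $126>\max\{120,104\}$. For $r\ge 5$,
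formula \eqref{consecutive} gives
\begin{align*}
\Lambda(1,3)-\Lambda(0,2)&=3(r^2-5r+2)>0\,,\\
\Lambda(1,3)-\Lambda(r-2,r)&=7r^2-23r+6>0\,.
\end{align*}

\emph{Case 2: $r\ge 32$.} We take $q=\lfloor r/32\rfloor$, $s=q+1$, and $R=r$. Let
$\ell:=r-s$, $y:=\lceil\ell/2\rceil$, and $b:=r-y$. Then
\begin{equation}\label{sizes}
b\ge\frac{r+q}{2}\,,\qquad y+q\ge\frac r2\,.
\end{equation}
We use Proposition~\ref{prop:pos}. The polynomial $F$ has degree $2q$ and
nonnegative coefficients, so $F(y)\ge(y/\ell)^{2q}F(\ell)\ge 4^{-q}F(\ell)$. Using
$\binom{b}{q}\ge(b/q)^q>(r/2q)^q$ and $q+1\le 2^q$, we obtain
\[\frac{\Lambda(b-s,b)}{\Lambda(0,s)}=\frac{1}{q+1}\binom{b}{q}\frac{F(y)}{F(\ell)}
>\Bigl(\frac{r}{16q}\Bigr)^q\ge 2^q\,.\]
On the other hand, the sum in the definition of $F$ is a nondecreasing function of
$y\ge 0$. So, by \eqref{sizes},
\[\frac{F(y)}{F(0)}\ge\binom{y+q}{q}\ge\Bigl(\frac{r}{2q}\Bigr)^q\,.\]
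Again by \eqref{sizes}, we have $2(b-i)\ge r-i$ for $0\le i<q$. Hence
\[\frac{\Lambda(b-s,b)}{\Lambda(r-s,r)}=\frac{\fall{b}{q}}{\fall{r}{q}}\cdot
\frac{F(y)}{F(0)}\ge\Bigl(\frac{r}{4q}\Bigr)^q>2^q\,.\qedhere\]
\end{proof}

\begin{remark}
We have not tried to optimize the constant $32$, or to find the smallest $n$ for
which Conjecture~\ref{conj:AS} fails.
\end{remark}

\section{The Case of Four Entries}\label{sec:four}

For $s=2$, Theorem~\ref{thm:limit} determines the entire limit distribution, and
not only the probabilities of intervals. We carry this out for $r=4$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:four}}]
Take $s=2$, $q=1$, $r=4$, and $R=5$. The completions of \eqref{placement} have the
form
\begin{equation}\label{seven}
u,\;\alpha_1,\;\alpha_2,\;5,\;7,\;6,\;\beta_1,\;\beta_2\,,
\end{equation}
where $u$ is a fixed arrangement of $8,\ldots,n$. By
Theorem~\ref{thm:limit}~(1), only the six completions with $\alpha_1<\alpha_2$ and
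$\beta_1<\beta_2$ survive in the limit. From \eqref{pairs}, we compute
\begin{gather*}
\Lambda(0,2)=120\,,\qquad\Lambda(1,3)=126\,,\qquad\Lambda(2,4)=104\,,\\
\Lambda(0,3)=300\,,\qquad\Lambda(1,4)=264\,,\qquad\Lambda(0,4)=480\,.
\end{gather*}
By Theorem~\ref{thm:limit}~(2), the conditional probabilities of the pairs
$(\beta_1,\beta_2)$ with $a<\beta_1<\beta_2\le b$ have a sum which tends to
$\Lambda(a,b)/480$. These six relations form a triangular system. Solving it, we
find that the limits, multiplied by $480$, are as in the second row below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\alpha_1\alpha_2\,|\,\beta_1\beta_2 & 14|23 & 34|12 & 12|34 & 24|13 & 23|14 & 13|24\\ \hline
480\times\text{limit} & 126 & 120 & 104 & 54 & 42 & 34\\ \hline
\text{order after }* & 2314 & 3412 & 1234 & 2413 & 1423 & 1324
\end{array}
\]
Finally, we apply Lemma~\ref{lem:sym}. The map $w\mapsto w^*$ takes \eqref{seven}
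to a completion of the placement in Theorem~\ref{thm:four}. The order of its hidden
entries is $(5-\beta_2,5-\beta_1,5-\alpha_2,5-\alpha_1)$, which is listed in the
third row.
\end{proof}

\begin{remark}
For $r\le 2$, every completion is both cyclically ascending and cyclically
descending. So $r=3$ is the only value for which the first assertion of
Conjecture~\ref{conj:AS} might hold nontrivially for all $n$. Our method does not
address the second assertion, since the least probable completions of
\eqref{placement} are among those whose conditional probability tends to $0$.
\end{remark}

\end{document}
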